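# An Evans–Krylov theorem on path space and the second-order structure of G-martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniformly elliptic path-dependent Bellman equations with Lipschitz data have classical solutions, under one scaling condition on how the data depend on the past. As a consequence, the nonincreasing part K of a G-BSDE has the second-order form proposed by Peng for an explicit class of path-dependent data. For an arbitrary degenerate G and semiconvex payoffs we prove C^{1,1} regularity and show that K has a locally bounded density. The scaling condition is sharp: at the critical exponent there is a convex Lipschitz payoff whose K is not absolutely continuous.

## 1. Introduction

Let $B$ be a $G$-Brownian motion, where $G(\gamma)=\frac12\sup_{a\in\Sigma}a:\gamma$ and $\Sigma$ is a compact convex set of nonnegative matrices. For nondegenerate $G$ and $\xi\in L^q_G$, $q>1$, one has [STZ1, So1]
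$$\hat{\mathbb E}_t[\xi]=\hat{\mathbb E}[\xi]+\int_0^tZ_s\cdot dB_s+K_t, \tag{1.1}$$
with $K$ a nonincreasing $G$-martingale. The same term appears in $G$-BSDEs [HJPS] and second-order BSDEs [STZ2]. Hu, Ji and Li [HJL] extended $G$-BSDEs to a class of degenerate $G$ and used them to study the regularity of fully nonlinear PDEs.

In all these results $K$ is an abstract monotone process. Peng asked (see [HP, PSZ]) for which $\xi$
$$K_t=\frac12\int_0^t\eta_s:d\langle B\rangle_s-\int_0^tG(\eta_s)\,ds,\qquad \eta\in M^1_G. \tag{1.2}$$
Formally, $\eta$ is the second derivative of the solution of a fully nonlinear path-dependent PDE. Peng's question is thus part of a larger one: is there an Evans–Krylov theorem on path space?

**Previous results.**

* Formula (1.2) is known for Lipschitz functions of finitely many values $B_{t_i}$ [Pe], and in the symmetric case $K=0$. Hu–Peng [HP] and Peng–Song–Zhang [PSZ] extend it, with $\eta$ in other spaces, to abstract completions of the cylinder class.
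* Song [So2] recently constructed a $K$ for which no $\eta\in M_G^1$ exists. That example is built from $\langle B\rangle$, and its $K$ is absolutely continuous.
* Classical solutions of path-dependent PDEs are known for semilinear equations with smooth data [PW], and for linear equations depending on the current value and one running integral [BT].
* Fully nonlinear equations have been treated through viscosity solutions [ETZ, Zh]. Bouchard, Loeper and Tan [BLT] obtain a first derivative from $C^{1+\alpha}$ data. They leave open "the (very difficult) question of whether a uniform ellipticity condition can regularize the solution".

We answer that question affirmatively for Bellman equations, and identify the critical scaling for both problems.

## 2. Results

Let $D$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$, with supremum norm $\|\cdot\|$. Write $\omega^t=\omega_{\cdot\wedge t}$, $\mathbf 1_t=\mathbf 1_{[t,T]}$ and
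$$\mathbf d\big((t,\omega),(t',\omega')\big)=|t-t'|^{1/2}+\|\omega^t-\omega'^{\,t'}\|.$$
All functionals $u(t,\omega)$ depend only on $(t,\omega^t)$. Their Dupire derivatives [Du] are defined as follows. The derivative $\partial_tu$ is the right derivative at $0$ of $h\mapsto u(t+h,\omega^t)$. The derivatives $\nabla u,\nabla^2u$ are the gradient and Hessian at $0$ of $x\mapsto u(t,\omega+x\mathbf 1_t)$.

Let $A$ be a Polish space and $W$ a Brownian motion. Given $(t,\omega)$ and an $A$-valued control $a$, progressive for the increments of $W$ after $t$, put $X=\omega$ on $[0,t]$ and solve
$$dX_s=b(s,X,a_s)\,ds+\sigma(s,X,a_s)\,dW_s,\qquad dY_s=-f(s,X,Y_s,Z_s,a_s)\,ds+Z_s\cdot dW_s,\quad Y_T=\xi(X).$$
The value function is $u(t,\omega)=\sup_aY_t$. Its Bellman equation is
$$\partial_tu+F(t,\omega,u,\nabla u,\nabla^2u)=0,\qquad u(T,\cdot)=\xi, \tag{2.1}$$
where $F=\sup_{a\in A}F^a$ and $F^a(t,\omega,y,p,\gamma)=\frac12\sigma\sigma^\top:\gamma+b\cdot p+f(t,\omega,y,\sigma^\top p,a)$.

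Fix $L\ge1$, $\beta\in(0,1]$ and a finite measure $\mu$ on $[0,T)$.

**(A)** The payoff $\xi$ is $L$-Lipschitz. The coefficients $b,\sigma,f$ are continuous, and $|b|$, $|\sigma|$, $|f(t,\omega,y,0,a)|$ are at most $L$. For fixed $a$, the increments of $b,\sigma,f$ are at most
$$L\big(|t-t'|^{\beta/2}+\|\omega^t-\omega'^{\,t'}\|+|y-y'|+|z-z'|\big).$$

**(E)** $\sigma\sigma^\top\ge L^{-1}\mathrm{Id}$.

**(M)** For $\phi\in\{b,\sigma,f,\xi\}$ (with $t=T$ for $\xi$), all $x\in\mathbb R^d$ and all intervals $I=[s,s')\subset[0,t)$, uniformly in the other variables,
$$|\phi(t,\omega+x\mathbf 1_I)-\phi(t,\omega)|\le \mathfrak m(x,I):=|x|\,\mu(I)+L\big(|x|+|I|^{1/2}\big)^{2+\beta}.$$

For $\mu=0$, the memory condition (M) says that a past perturbation of height $r$ and duration $r^2$ changes the data by $O(r^{2+\beta})$. No differentiability is required. For example, (M) holds with $\beta=2/p-1$ if $1\le p<2$ and
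$$|\xi(\omega)-\xi(\omega')|\le L|\omega_T-\omega'_T|+\int|\omega_s-\omega_s'|\,\mu(ds)+L\|\omega-\omega'\|_{L^p(0,T)}. \tag{2.2}$$
A payoff satisfying (2.2) on continuous paths extends to $D$ by McShane's formula. The coefficients may be bounded Lipschitz functions of $t$, of $\omega_t$, of finitely many $\omega_{t\wedge t_i}$, and of integrals $\int_0^t(t-s)^{H-1/2}\psi(\omega_s)ds$ with $H>0$ and $\psi$ bounded and Lipschitz.

Define
$$\Lambda(t)=\frac1{\sqrt{T-t}}+\int_{[t,T)}\frac{\mu(ds)}{\sqrt{s-t}}.$$
By Minkowski's inequality, $\Lambda\in L^q(0,T)$ for $1\le q<2$.

**Theorem 1.** *Assume (A), (E) and (M).*

*(i) If $\Lambda(t)<\infty$, the derivatives $\partial_tu,\nabla u,\nabla^2u$ exist at $(t,\omega)$ for every $\omega$. They are uniformly continuous in $\omega$ and satisfy (2.1). Moreover*
$$|\nabla u|\le C,\qquad |\partial_tu|+|\nabla^2u|\le C\Lambda(t),\qquad C=C(d,L,\beta,T).$$

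*(ii) Let $X$ equal a given path on $[0,t_0]$ and be a continuous Itô process with bounded coefficients afterwards. Then, on $[t_0,T]$,*
$$du(t,X)=\partial_tu\,dt+\nabla u\cdot dX_t+\tfrac12\nabla^2u:d\langle X\rangle_t .$$

*(iii) The derivatives are $\mathbf d$-Hölder continuous on $J\times D$ for every compact interval $J\subset[0,T)\setminus\operatorname{supp}\mu$. If $\mu=0$, then $u$ is the unique classical solution of (2.1).*

Here a classical solution is continuous and of polynomial growth on $[0,T]\times D$. Its derivatives are continuous and of polynomial growth on $[0,T']\times D$ for each $T'<T$.

We use the standard spaces $L_G^q,M_G^q,H_G^q,S_G^q$ of [Pe, HJPS]. In particular, $M_G^q$ is the closure of the step processes with coefficients in $L^q_G$, for the norm $(\hat{\mathbb E}\int_0^T|\eta|^qdt)^{1/q}$.

**Theorem 2.** *Let $G$ be nondegenerate. Let $\xi$, a real generator $f$ and a symmetric-matrix-valued generator $g$ satisfy the conditions imposed on $\xi$ and $f$ in (A) and (M). Then the solution of*
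$$Y_t=\xi(B)+\int_t^Tf(s,B,Y_s,Z_s)\,ds+\int_t^Tg(s,B,Y_s,Z_s):d\langle B\rangle_s-\int_t^TZ_s\cdot dB_s-(K_T-K_t)$$
*satisfies (1.2), with $|\eta_t|\le C\Lambda(t)$ and $\eta\in M_G^q$ for all $q\in[1,2)$.*

Next we drop ellipticity. We ask only that $\Sigma$ contain one positive definite matrix. This is no restriction, since otherwise $B$ stays in a proper subspace.

**Theorem 3.** *Let $G$ be arbitrary in this sense. Let $\xi$ be Lipschitz and satisfy (M) with $\mu=0$. Suppose $x\mapsto\xi(\omega+x\mathbf 1_t)+L|x|^2$ is convex for all $(t,\omega)$. Then $\hat{\mathbb E}_t[\xi]=u(t,B)$, where for $t<T$ the map $x\mapsto u(t,\omega+x\mathbf 1_t)$ has a $C(T-t)^{-1/2}$-Lipschitz gradient. Formula (1.1) holds with $Z=\nabla u(\cdot,B)\in M^2_G$. Quasi-surely, $K$ is absolutely continuous and*
$$-C(T-t)^{-1/2}\le \dot K_t\le0 .$$

Semiconvexity cannot be dropped here. For $\Sigma=[0,1]$ and $\xi=-|\omega_T|$, the process $-K$ is local time.

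**Theorem 4.** *Let $d=1$, $\Sigma=[\underline\sigma^2,\bar\sigma^2]$ and $0\le\underline\sigma\le\sigma_0<\bar\sigma$. There is a convex $\xi:D\to\mathbb R$, Lipschitz in $L^p(0,T)$ for every $p\in(2,\infty]$, such that*
$$|\xi(\omega+x\mathbf 1_I)-\xi(\omega)|\le C|x|\,|I|^{1/2}, \tag{2.3}$$
*and such that, with positive probability under the law of $\sigma_0W$, the finite-variation part $K$ of $\hat{\mathbb E}_t[\xi]$ is not absolutely continuous.*

Inequality (2.3) implies (M) with $\mu=0$ and $\beta=0$. So Theorems 1–3 all fail at $\beta=0$. In particular, for Lipschitz payoffs (1.2) can fail even if $\eta$ is only required to be pathwise integrable.

The weight $\Lambda$ is also sharp. Take the one-dimensional heat equation with $\xi=\int|\omega_s|\mu(ds)$. The second difference quotient of
$$u(t,x\mathbf 1_t)=\int_{[t,T)}\mathbb E|x+W_{s-t}|\,\mu(ds)$$
at $x=0$ tends to $\sqrt{2/\pi}\int_{[t,T)}(s-t)^{-1/2}\mu(ds)$. For $\mu(ds)=ds/(\sqrt s\log(eT/s))$, the payoff is $L^2$-Lipschitz and this limit is infinite at $t=0$. Hence *$L^p$-Lipschitz payoffs always give classical solutions if and only if $p<2$.*

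We do not settle whether $K$ is always absolutely continuous when $p=2$. Also, the running maximum does not satisfy (M).

**Method.** Lemma 7 shows that $u$ forgets the shape of a path over a time $r^2$, up to an error that is summable over geometric scales after division by $r^2$. So $u$ is close at every scale to a solution of a finite-dimensional equation. We then run the perturbation scheme of Caffarelli and Safonov [Ca, Sa], in its Dini form [Ko].

Below, $C$ depends only on $d,L,\beta,T$ (and on $\Sigma$ where it appears), unless stated otherwise. For random variables, $\|\cdot\|_q$ is the $L^q$ norm.

## 3. Three lemmas

This section does not use (E). We rely on the dynamic programming principle [TZ, Theorem 3.4], [Zh, §2.2]: under (A), $u$ is Lipschitz in $\omega$ and
$$u(t,\omega)=\sup_a\mathcal Y^a_{t,t'}[u(t',X)].$$
Here $\mathcal Y^a_{t,t'}[\zeta]$ is the initial value of the controlled BSDE on $[t,t']$ with terminal value $\zeta$. The references use continuous histories. A fixed càdlàg history can be absorbed into the coefficients.

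**Lemma 5.** *Let $v$ and its Dupire derivatives be continuous and of polynomial growth on $[t,t']\times D$. Put $R=\partial_tv+F(\cdot,v,\nabla v,\nabla^2v)$. Then*
$$|u(t,\omega)-v(t,\omega)|\le C\sup_a\Big(\|(u-v)(t',X)\|_2+\int_t^{t'}\|R(s,X)\|_2\,ds\Big).$$

*Proof.* Define $R^a$ using $F^a$ in place of $F$. Itô's formula [Du, CF] and linearization of the BSDE give
$$\mathcal Y^a_{t,t'}[u(t',X)]-v(t,\omega)=\mathbb E\Big[\Theta_{t'}(u-v)(t',X)+\int_t^{t'}\Theta_sR^{a_s}(s,X)\,ds\Big],$$
where $\Theta>0$ and $\|\Theta_s\|_2\le C$. Since $R^a\le R$, this bounds $u-v$ from above.

For the lower bound, fix $\varepsilon>0$ and a partition of $[t,t']$. At each grid time $s_j$, choose the first element $a$ of a dense sequence in $A$ with $R^a(s_j,X)>R(s_j,X)-\varepsilon$. Hold it until $s_{j+1}$. The family $(R^a)_{a\in A}$ is equicontinuous with uniform polynomial growth. The laws of $X-\omega^t$ are tight with uniformly bounded moments. Hence $\int_t^{t'}\|(R-R^{a_s})(s,X)\|_2\,ds\le 2T\varepsilon$ for a fine enough partition. Let $\varepsilon\to0$. ∎

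**Lemma 6.** *The function $u$ is $C$-Lipschitz for $\mathbf d$. For $I=[s,s')\subset[0,t)$,*
$$|u(t,\omega+x\mathbf 1_I)-u(t,\omega)|\le C\,\mathfrak m(x,I).$$

*Proof.* Lipschitz continuity in $\omega$ was recalled above. Lemma 5 with the constant $v=u(t',\omega^t)$ gives $|u(t,\omega)-u(t',\omega^t)|\le C\sqrt{t'-t}$.

Start $X$ from $\omega$ and $X'$ from $\omega+x\mathbf 1_I$, with the same control. Write $X'=X+x\mathbf 1_I+\Delta$, so that $\Delta=0$ on $[0,t]$. At a time $r\ge t$, the coefficients evaluated at $X$ and $X'$ differ by at most $L\|\Delta^r\|+\mathfrak m(x,I)$. The Doob and Gronwall inequalities give $\mathbb E\|\Delta\|^2\le C\mathfrak m(x,I)^2$. The terminal values and generators therefore differ by $C\mathfrak m(x,I)$ in $L^2$. The standard BSDE stability estimate finishes the proof. ∎

The next lemma uses the dyadic argument familiar from Young integration.

**Lemma 7 (loss of memory).** *Let $X$ be a process with paths in $D$, continuous on $[t,t+h]$, with $\|X_s-X_{s'}\|_6\le\kappa|s-s'|^{1/2}$ on that interval. Put $\Delta=X_{t+h}-X_t$. Then*
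$$\big\|u(t+h,X)-u(t+h,X^t+\Delta\mathbf 1_t)\big\|_2\le C_\kappa\big(\sqrt h\,\mu[t,t+h)+h^{1+\beta/2}\big).$$
*The same holds with $\mathbf 1_{t+h}$ in place of $\mathbf 1_t$.*

*Proof.* Cut $[t,t+h)$ into $2^k$ equal intervals. Let $X^{[k]}$ be obtained from $X^{t+h}$ by replacing the path on each of them by its value at the right endpoint. Then $X^{[0]}=X^t+\Delta\mathbf 1_t$, and $X^{[k]}\to X^{t+h}$ uniformly.

The difference $X^{[k]}-X^{[k-1]}$ is a sum of $2^{k-1}$ terms $x_j\mathbf 1_{I_j}$. The $I_j$ are disjoint, of length $2^{-k}h$, and $\|x_j\|_6\le\kappa(2^{-k}h)^{1/2}$. Adding the terms one at a time, Lemma 6 gives
$$\big\|u(t+h,X^{[k]})-u(t+h,X^{[k-1]})\big\|_2\le C_\kappa\big(2^{-k/2}\sqrt h\,\mu[t,t+h)+2^{-k\beta/2}h^{1+\beta/2}\big).$$
Sum over $k\ge1$. For the last assertion, also remove $\Delta\mathbf 1_{[t,t+h)}$. ∎

## 4. The second-order expansion

Assume (A), (E) and (M). Then $F$ is $C$-Lipschitz in $(y,p,\gamma)$, satisfies $|F(t,\omega,y,0,0)|\le L$, and obeys
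$$|F(t,\omega,y,p,\gamma)-F(t',\omega',y,p,\gamma)|\le C\big(|t-t'|^{\beta/2}+\|\omega^t-\omega'^{\,t'}\|\big)(1+|p|+|\gamma|). \tag{4.1}$$

We need two finite-dimensional facts. Let $H$ be convex, with $\frac1{2L}\operatorname{tr}N\le H(\gamma+N)-H(\gamma)\le\frac{L^2}2\operatorname{tr}N$ for $N\ge0$. Consider $\partial_sw+H(D^2w)=0$ on $(-\infty,s_1)\times\mathbb R^d$.

**(F1)** For Lipschitz terminal data $\psi$ there is a unique viscosity solution of linear growth, and
$$|w(s,x)-\psi(x)|\le C\operatorname{Lip}(\psi)\sqrt{s_1-s}+|H(0)|(s_1-s).$$

**(F2)** (Evans–Krylov theorem [Kr2, Wa].) Suppose $H(0)=0$. Every continuous viscosity solution $w$ is $C^{1,2}$. Suppose $|w|\le M$ on $Q=[s_0,s_0+\rho^2)\times B_\rho(x_0)$, where $s_0+\rho^2\le s_1$. Then $\rho|Dw|+\rho^2|D^2w|\le CM$ at $(s_0,x_0)$, and on $Q$
$$|w-\Pi|\le CM\big((\sqrt{s-s_0}+|x-x_0|)/\rho\big)^{2+\bar\alpha}.$$
Here $\Pi$ is the parabolic Taylor polynomial of degree two at $(s_0,x_0)$, and $\bar\alpha=\bar\alpha(d,L)\in(0,1)$.

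Put $\alpha=\frac12\min(\bar\alpha,\beta)$. Fix $(t,\omega)$ with $t<T$ and define
$$U(s,x)=U_{t,\omega}(s,x)=u(t+s,\omega^t+x\mathbf 1_t),\qquad y_0=u(t,\omega),\qquad F_0(p,\gamma)=F(t,\omega,y_0,p,\gamma).$$
By Lemma 6, $U$ is $C$-Lipschitz in $x$ and $\frac12$-Hölder in $s$, with constant $C$. Call a polynomial *admissible* if it has the form
$$P(s,x)=c+p\cdot x+\tfrac12x^\top\gamma x-sF_0(p,\gamma),$$
and set $m_P=1+|p|+|\gamma|$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, put
$$[V]_r=\sup_{0\le s\le r^2,\ x\in\mathbb R^d}\frac{|V(s,x)|}{r^2\langle x/r\rangle^3},\qquad \epsilon(r)=\frac{\mu[t,t+r^2)}r .$$

**Lemma 8.** *There are $\lambda,r_*\in(0,\frac12)$, depending only on $d,L,\beta,T$, with the following property. Let $r\le\min(r_*,\sqrt{T-t})$, let $P$ be admissible, and put $n=[U-P]_r$. Then there is an admissible $P'$ with*
$$r^{-2}|c'-c|+r^{-1}|p'-p|+|\gamma'-\gamma|\le Cn, \tag{4.2}$$
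$$[U-P']_{\lambda r}\le\lambda^\alpha n+C\big(\epsilon(r)+r^\beta m_P\big). \tag{4.3}$$

*Proof. Step 1: the frozen equation.* Let $v$ solve $\partial_sv+F_0(p,D^2v)=0$ with $v(r^2,\cdot)=U(r^2,\cdot)$. Write $\tau=r^2-s$. By (F1),
$$|v(s,x)-U(r^2,x)|+|v(s,x)-U(s,x)|\le Cm_P\sqrt\tau\qquad(0\le s\le r^2). \tag{4.4}$$

The function $w=v-P$ solves $\partial_sw+H(D^2w)=0$, where $H(N)=F_0(p,\gamma+N)-F_0(p,\gamma)$. It grows at most quadratically. For $n'>n$ and large $C$, the functions $\pm n'r^2e^{C\tau/r^2}\langle x/r\rangle^3$ are a strict supersolution and subsolution. They enclose $w$ at time $r^2$ and at spatial infinity. The maximum principle gives $|w|\le Cnr^2\langle x/r\rangle^3$ for $0\le s\le r^2$. Then (F2), with $\rho=\sqrt\tau$, gives
$$\sqrt\tau\,|Dw|+\tau|D^2w|\le Cnr^2\langle x/r\rangle^3. \tag{4.5}$$

*Step 2: comparison.* We claim that on $[0,r^2]\times B_r$,
$$|U-v|\le Cr^2\big(\epsilon(r)+r^\beta m_P+nr^\beta\log(1/r)\big). \tag{4.6}$$
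Put $s'=r^2-r^6$. For $s\ge s'$ and all $x$, (4.4) gives $|U-v|\le Cr^3m_P$, which suffices.

Let $s_0<s'$ and $|x|<r$. Apply Lemma 5 on $[t+s_0,t+s']$, with initial path $\omega^t+x\mathbf 1_t$ and test functional $(t+s,X)\mapsto v(s,X_{t+s}-\omega_t)$. Put
$$z_s=X_{t+s}-\omega_t,\qquad \Xi=1+\|X^{t+r^2}-\omega^t\|/r.$$
All moments of $\Xi$ are bounded, uniformly in the control.

By Lemma 7 on $[t,t+s']$,
$$\|u(t+s',X)-U(s',z_{s'})\|_2\le Cr^2(\epsilon(r)+r^\beta).$$
So the terminal term in Lemma 5 is at most $Cr^2(\epsilon(r)+r^\beta m_P)$.

With $v$ and its derivatives evaluated at $(s,z_s)$, the residual is
$$R=F(t+s,X,v,Dv,D^2v)-F(t,\omega,y_0,p,D^2v).$$
By (4.1),
$$|R|\le C|v-y_0|+C|Dv-p|+Cr^\beta\,\Xi\,(1+|p|+|D^2v|).$$
By (4.4), $|v-y_0|\le Cr\Xi m_P$. Also $Dv-p=\gamma z_s+Dw$ and $D^2v=\gamma+D^2w$. Using (4.5) and $\tau^{-1/2}\le r/\tau$, we obtain
$$|R|\le Cr^\beta\,\Xi^4\big(m_P+nr^2/\tau\big).$$
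Since $\int_0^{s'}ds/\tau=4\log(1/r)$, (4.6) follows.

*Step 3: the new polynomial.* Let $P'$ be the admissible polynomial with $(c',p',\gamma')=(v,Dv,D^2v)(0,0)$. Step 1 gives (4.2). The Taylor polynomial of $v$ at $(0,0)$ differs from $P'$ by $s|F_0(p',\gamma')-F_0(p,\gamma')|\le Cnrs$.

Let $0\le s\le(\lambda r)^2$. For $|x|<r$, (F2) applied to $w$ gives
$$|v-P'|\le Cnr^{-\bar\alpha}(\sqrt s+|x|)^{2+\bar\alpha}+Cnrs\le Cn(\lambda^{\bar\alpha}+r)(\lambda r)^2\langle x/(\lambda r)\rangle^3 .$$
For $|x|\ge r$, (4.2) gives
$$|U-P'|\le|U-P|+|P-P'|\le Cn|x|^3/r\le Cn\lambda\,(\lambda r)^2\langle x/(\lambda r)\rangle^3 .$$
Together with (4.6), and with $C$ independent of $\lambda$,
$$[U-P']_{\lambda r}\le Cn\big(\lambda^{\bar\alpha}+r+\lambda^{-2}r^\beta\log(1/r)\big)+C\lambda^{-2}\big(\epsilon(r)+r^\beta m_P\big).$$
Choose $\lambda$ with $C\lambda^{\bar\alpha}\le\lambda^\alpha/2$, and then choose $r_*$ small. ∎

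**Proposition 9.** *Let $\Lambda(t)<\infty$ and $r_0=\min(r_*,\sqrt{T-t})$. For every $\omega$ there is an admissible $P_{t,\omega}$ with*
$$[U_{t,\omega}-P_{t,\omega}]_r\le\varpi_t(r)\qquad(0<r\le r_0).$$
*The function $\varpi_t$ is nondecreasing, independent of $\omega$ and Borel in $t$. It satisfies $\varpi_t\le C\Lambda(t)$ and $\varpi_t(0+)=0$. The nonconstant coefficients of $P_{t,\omega}$ are bounded by $C\Lambda(t)$. For $t$ in an interval $J$ as in Theorem 1(iii), $\varpi_t(r)\le C_Jr^\alpha$.*

*Proof.* Put $r_k=\lambda^kr_0$. Start from $P_0=y_0-sF_0(0,0)$ and iterate Lemma 8. Let $n_k=[U-P_k]_{r_k}$ and $S_k=\sum_{j\le k}n_j$. Then $n_0\le C/r_0\le C\Lambda(t)$, and $m_{P_k}\le1+CS_k$ by (4.2). Moreover
$$\sum_k\epsilon(r_k)=\int_{[t,T)}\ \sum_{k:\,r_k^2>s-t}r_k^{-1}\,\mu(ds)\le C\Lambda(t).$$
Summing (4.3) gives
$$(1-\lambda^\alpha)S_k\le C\Lambda(t)+Cr_*^\beta(1+S_k).$$
We decrease $r_*$ once and for all so that the last $S_k$ can be absorbed. Then $S_\infty\le C\Lambda(t)$, and $P_k$ converges to an admissible $P_{t,\omega}$ with the stated bounds.

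It follows that $n_k\le\bar n_k$, where
$$\bar n_0=C\Lambda(t),\qquad \bar n_{k+1}=\lambda^\alpha\bar n_k+C\epsilon(r_k)+Cr_k^\beta\Lambda(t).$$
This sequence is independent of $\omega$, and its sum is at most $C\Lambda(t)$.

By (4.2), $[P_{j+1}-P_j]_{r_k}\le Cn_j$ for $j\ge k$. Also $[V]_r\le\lambda^{-2}[V]_{r_k}$ for $r\in(r_{k+1},r_k]$. So on that interval we may take $\varpi_t(r)=C\sum_{j\ge k}\bar n_j$.

On $J$, the function $\Lambda$ is bounded and $\epsilon(r_k)=0$ for all $k$ beyond some $k_J$. Since $\alpha<\beta$, we get $\bar n_k\le C_J\lambda^{\alpha k}$. ∎

## 5. Proof of Theorem 1

Write $P_{t,\omega}=u(t,\omega)+qs+p\cdot x+\frac12x^\top\gamma x$. By Proposition 9, $|U-P_{t,\omega}|\le Cr^2\varpi_t(r)$ on $[0,r^2]\times\bar B_r$.

**(i)** Taking $x=0$ shows that $\partial_tu=q$. Apply the proposition at the paths $\omega+x\mathbf 1_t$. The function $x\mapsto u(t,\omega+x\mathbf 1_t)$ then has a second-order expansion at every point, with a uniform remainder.

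Compare the expansions at $x$ and $x'$ on a ball of radius $\rho=|x-x'|$. This gives
$$|p(x')-p(x)-\gamma(x)(x'-x)|\le C\rho\,\varpi_t(2\rho).$$
So the function is twice differentiable, with $\nabla u=p$ and $\nabla^2u=\gamma$. Admissibility is exactly equation (2.1). The bounds follow from Proposition 9 and Lemma 6.

Since $|U_{t,\omega}-U_{t,\omega'}|\le C\|\omega-\omega'\|$, the coefficients of $P_{t,\omega}$ and $P_{t,\omega'}$ differ by at most $C(r^{-2}\|\omega-\omega'\|+\varpi_t(r))$, for every $r\le r_0$. This proves uniform continuity in $\omega$.

We also need measurability in $t$. Let $\omega$ be continuous on $[t_0,T]$. Split $x\mathbf 1_{[t-h,t)}$ into $\lceil h^{-1/2}\rceil$ equal layers and apply Lemma 6 to each. This shows that $t\mapsto u(t,\omega+x\mathbf 1_t)$ is left-continuous on $(t_0,T]$. The derivatives are limits of difference quotients, so they are progressively measurable. We set them to zero on the null set $\{\Lambda=\infty\}$.

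**(ii)** We use regularization in the manner of Russo and Vallois [RV]. Here constants may depend on the coefficients of $X$. Let $M$ be the martingale part of $X$, with $d\langle M\rangle=\mathsf a\,dt$. Let $q_t,p_t,\gamma_t$ be the derivatives of $u$ at $(t,X)$.

Fix $t_1<T$ and put $\Delta_t=X_{t+h}-X_t$. For small $h$ and almost every $t\in[t_0,t_1]$, Lemma 7 and Proposition 9 with $r=\sqrt h$ give
$$u(t+h,X)-u(t,X)=q_th+p_t\cdot\Delta_t+\tfrac12\gamma_t:\Delta_t\Delta_t^\top+e_t,$$
$$\|e_t\|_2\le C\big(\sqrt h\,\mu[t,t+h)+h^{1+\beta/2}+h\,\varpi_t(\sqrt h)\big).$$
Divide by $h$, integrate over $[t_0,t_1]$, and let $h\to0$. The left side tends to $u(t_1,X)-u(t_0,X)$. The other terms behave as follows.

* The error tends to zero in $L^2$. Indeed $\int\mu[t,t+h)\,dt\le h\mu[0,T)$, and $\varpi_t(\sqrt h)\to0$ with the integrable bound $C\Lambda(t)$.
* By stochastic Fubini, the $p$ term equals $\int\bar p^h_s\cdot dX_s$, where $\bar p_s^h=h^{-1}\int_{s-h}^sp_t\mathbf 1_{[t_0,t_1]}(t)\,dt$. Since $p$ is bounded, it converges to $\int_{t_0}^{t_1}p\cdot dX$.
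* For the $\gamma$ term, put $N_t=(M_{t+h}-M_t)(M_{t+h}-M_t)^\top-\int_t^{t+h}\mathsf a_s\,ds$. Then $\Delta_t\Delta_t^\top=\int_t^{t+h}\mathsf a_s\,ds+N_t+O_{L^2}(h^{3/2})$. The first part yields $\frac12\int\gamma:\mathsf a\,dt$, by Lebesgue differentiation and dominated convergence. The last part vanishes in the limit.

Finally, $\gamma_t:N_t$ and $\gamma_{t'}:N_{t'}$ are orthogonal when $|t-t'|\ge h$. Hence
$$\mathbb E\Big|\frac1h\int_{t_0}^{t_1}\gamma_t:N_t\,dt\Big|^2\le C\iint_{|t-t'|<h}\Lambda(t)\Lambda(t')\,dt\,dt'\to0 .$$
This proves the formula up to $t_1$. Let $t_1\uparrow T$.

**(iii)** Let $t\le t'$ with $\mu[t,t')=0$, and let $\delta$ be the $\mathbf d$-distance between $(t,\omega)$ and $(t',\omega')$. Apply both parts of Lemma 6, the second with $I=[t,t')$. For $\delta\le r$ and $|x|\le r$,
$$|U_{t,\omega}(s,x)-U_{t',\omega'}(s,x)|\le C(\delta+r^{2+\beta}). \tag{5.1}$$
For $t,t'\in J$ and small $r$, the coefficients of the two polynomials therefore differ by at most $C_J(\delta r^{-2}+r^\alpha)$. The choice $r=\delta^{1/(2+\alpha)}$ gives Hölder continuity with exponent $\alpha/(2+\alpha)$.

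If $v$ is any classical solution, apply Lemma 5 with $R=0$ and let $t'\uparrow T$. Tightness and the moment bounds give $\sup_a\|(u-v)(t',X)\|_2\to0$. So $v=u$. ∎

## 6. Proof of Theorem 2

Recall that $\hat{\mathbb E}=\sup_{\mathbb P\in\mathcal P}\mathbb E_{\mathbb P}$ for a tight family $\mathcal P$. Under each $\mathbb P\in\mathcal P$, the process $B$ is a martingale with $d\langle B\rangle/dt\in\Sigma$. Bounded continuous functions of the path belong to every $L_G^q$ [DHP, Pe].

Apply Theorem 1 with $A=\Sigma$, $\sigma=a^{1/2}$, $b=0$ and generator $(f+a:g)(t,\omega,y,a^{-1/2}z)$. Then
$$F=G\big(\gamma+2g(t,\omega,y,p)\big)+f(t,\omega,y,p).$$
Put
$$Y_t=u(t,B),\qquad Z_t=\nabla u(t,B),\qquad \eta_t=\nabla^2u(t,B)+2g(t,B,Y_t,Z_t),$$
and define $K$ by the formula in (1.2). By Theorem 1(i) and (ii), $|\eta_t|\le C\Lambda(t)$ and the backward equation holds under every $\mathbb P\in\mathcal P$.

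Fix $q\in(1,2)$. By dominated convergence, $\omega\mapsto\eta(\cdot,\omega)$ is a bounded continuous map into $L^q(0,T)$. On a uniform grid with $k$ cells, let $\pi_k$ replace a function on each cell by its average over the preceding cell, and by zero on the first cell.

The $\pi_k$ are contractions of $L^q(0,T)$ that converge strongly to the identity, hence uniformly on compact sets. By tightness, $\hat{\mathbb E}\int|\pi_k\eta-\eta|^qdt\to0$. The step process $\pi_k\eta$ has bounded, continuous, adapted coefficients. Thus $\eta\in M_G^q$.

The same argument places $Z$ and the generator processes in $M_G^{2}$. Polygonal approximation of $B$ and Lemma 6 give $Y\in S_G^q$. For $\eta\in M^q_G$, formula (1.2) defines a nonincreasing $G$-martingale with $K_T\in L_G^q$ [Pe]. Solutions with $Y\in S^q_G$, $Z\in H_G^q$ and such a $K$ are unique [HJPS]. So $(Y,Z,K)$ is the solution. ∎

## 7. Proof of Theorem 3

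Let $u$ be the value function for $A=\Sigma$, $\sigma=a^{1/2}$ and $b=f=0$. For every Lipschitz $\xi$ we have $\hat{\mathbb E}_t[\xi]=u(t,B)$. For cylinder functions this follows from the definition of $\hat{\mathbb E}_t$ and [DHP]. The general case follows by polygonal approximation.

As in Krylov's theory of degenerate Bellman equations [Kr1], we combine semiconvexity with a one-sided bound on the generator. The latter now requires an iteration over scales.

*Step 1: the Hessian bound.* Let $S_h\psi(x)=\hat{\mathbb E}[\psi(x+\sqrt hB_1)]$, with $B_1$ a $G$-normal vector. This is a semigroup of contractions for the supremum norm. Fix $(t,\omega)$, and put $\ell=T-t$ and $\psi_\delta=U_{t,\omega}(\delta,\cdot)$ for $0\le\delta\le\ell$. Each $\psi_\delta+L|x|^2$ is a supremum of convex functions, hence convex. Dynamic programming and Lemma 7 give
$$|\psi_0-S_\delta\psi_\delta|\le C\delta^{1+\beta/2}. \tag{7.1}$$

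Put $L_1=L\sup_{a\in\Sigma}\operatorname{tr}a$ and $Q_h\psi=(S_h\psi-\psi)/h+L_1$. By Jensen's inequality, $Q_h\psi\ge0$ whenever $\psi+L|x|^2$ is convex. This applies to $\psi_0$ and to $S_\delta\psi_\delta$.

The function
$$\theta\mapsto S_{\theta^2}\psi_\delta(x)+L_1\theta^2=\sup_{\mathbb P}\big(\mathbb E_{\mathbb P}\,\psi_\delta(x+\theta B_1)+L_1\theta^2\big)$$
is convex on $[0,\infty)$. Its slope between $\sqrt\delta$ and $\sqrt{\delta+h}$ equals $(\sqrt{\delta+h}+\sqrt\delta)\,Q_hS_\delta\psi_\delta(x)$, and this slope is nondecreasing in $h$. Hence
$$Q_hS_\delta\psi_\delta\le(1+h/\delta)\,Q_{2h}S_\delta\psi_\delta .$$
By (7.1), for $h\le\delta\le\ell$,
$$Q_h\psi_0\le(1+h/\delta)\,Q_{2h}\psi_0+C\delta^{1+\beta/2}/h .$$

Take $h_k=2^{-k}\ell$ and $\delta=2^{-(1-\varepsilon)k}\ell$, with $\varepsilon=\beta/5$. Since $(1-\varepsilon)(1+\beta/2)\ge1+\varepsilon$,
$$Q_{h_k}\psi_0\le(1+2^{-\varepsilon k})\,Q_{h_{k-1}}\psi_0+C2^{-\varepsilon k}.$$
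Lipschitz continuity gives $Q_{h_0}\psi_0\le C/\sqrt\ell$. Therefore $Q_{h_k}\psi_0\le C/\sqrt\ell$ for all $k$.

Use a constant positive definite control $a_0\in\Sigma$ and let $k\to\infty$. This gives $a_0:D^2\psi_0\le C/\sqrt\ell$ in the sense of distributions. Since $D^2\psi_0\ge-2L\,\mathrm{Id}$, we obtain $|D^2\psi_0|\le C/\sqrt\ell$. This bound and (5.1), with $s=0$ and $r$ the square root of the distance, show that $\nabla u$ is $\mathbf d$-continuous on $[0,T)\times D$. It is also bounded, so $Z\in M_G^2$ as in Section 6.

*Step 2: the density of $K$.* Let $X$ extend $\omega$ after time $t$ as a continuous martingale with $d\langle X\rangle/ds\in\Sigma$. Let $h\le\ell/2$. The last assertion of Lemma 7 and Step 1 give
$$\big\|u(t+h,X)-u(t+h,\omega^t)-\nabla u(t+h,\omega^t)\cdot(X_{t+h}-X_t)\big\|_2\le Ch/\sqrt\ell .$$
Dynamic programming then yields $|u(t,\omega)-u(t+h,\omega^t)|\le Ch/\sqrt\ell$.

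Put $Y=u(\cdot,B)$ and apply these bounds to the conditional laws of $\mathbb P\in\mathcal P$. We get
$$Y_{t+h}-Y_t=\nabla u(t+h,B^t)\cdot(B_{t+h}-B_t)+e,\qquad \mathbb E_{\mathbb P}[e^2\,|\,\mathcal F_t]\le Ch^2/(T-t). \tag{7.2}$$

Let $K=Y-Y_0-\int Z\cdot dB$. It is a $G$-martingale, hence a continuous $\mathbb P$-supermartingale. By (7.2) and the continuity of $\nabla u$, it has zero quadratic variation. So it is nonincreasing. By (7.2) again, $K+C\int_0^\cdot(T-s)^{-1/2}ds$ is a submartingale. It too has zero quadratic variation, so it is nondecreasing. ∎

## 8. Proof of Theorem 4

We build a payoff that detects the time at which the volatility switches to $\bar\sigma$, and charges a Cantor function of that time.

*Step 1: volatility detectors.* Put $\delta_k=2^{-k}$. Choose $k_0\ge2$ with $3k^5\delta_k\le T/2$ for all $k\ge k_0$. Let $\mathcal D_k$ be the set of dyadic intervals $J=[t_J,t_J+\delta_k)\subset[0,T]$. Let $\chi_J$ equal $-1$ on the left half of $J$, $+1$ on the right half, and $0$ elsewhere. Set
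$$\zeta_J(\omega)=\sqrt{6\pi/\delta_k}\ \Big|\int\chi_J(r)\,\omega_r\,dr\Big| .$$
This depends only on the increments of $\omega$ in $J$. Since $\int\chi_JW\,dr$ has variance $\delta_k^3/12$, we have $\mathbb E\,\zeta_J(\sigma W)=\sigma\delta_k$ for constant $\sigma\ge0$.

Let $g_k$ be the continuous trapezoid function that equals $1$ on $[k^4\delta_k,k^5\delta_k]$ and vanishes outside $[0,(k^5+k^4)\delta_k]$. For $0\le s\le T/2$ define the convex functional
$$N_s(\omega)=\sum_{k\ge k_0}\sum_{J\in\mathcal D_k}g_k(t_J-s)\big(\zeta_J(\omega)-\bar\sigma\delta_k\big).$$

Level $k$ involves only intervals in $[s,s+3k^5\delta_k]$. By Hölder's inequality, its Lipschitz constant in $L^p(0,T)$ is at most $C\delta_k^{-1/2}(k^5\delta_k)^{1-1/p}$. This is summable for $p>2$. Thus $N_s$ is well defined, continuous in $s$, and $L^p$-Lipschitz uniformly in $s$. It depends only on the increments of $\omega$ after time $s$.

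Adding $x\mathbf 1_I$ affects only those $J$ that contain an endpoint of $I$. So it changes $N_s$ by at most
$$C|x|\sum_k\delta_k^{-1/2}\min(|I|,\delta_k)\le C|x|\,|I|^{1/2}.$$

*Step 2: their means.* For $t\le T/2$, let $X^{(t)}$ be the Wiener integral with volatility $\sigma_0$ on $[0,t]$ and $\bar\sigma$ afterwards. For $s\ge t$ we have $\mathbb EN_s(X^{(t)})=0$.

Let $s=t-h$ with $h>0$. Every term of $N_s(X^{(t)})$ has nonpositive mean. Let $\nu(h)$ be the number of $k\ge k_0$ with $8k^4\delta_k\le h\le k^5\delta_k$. For such $k$, every $J\in\mathcal D_k$ meeting $[s+h/4,s+h/2]$ lies in $[s,t]$ and has weight one. Hence
$$\mathbb EN_{t-h}(X^{(t)})\le-\tfrac14(\bar\sigma-\sigma_0)\,h\,\nu(h). \tag{8.1}$$
Put $n=\log_2(1/h)$. For small $h$, all integers in $[n+4.2\log_2n,\ n+4.8\log_2n]$ are counted. So $\nu(h)\to\infty$ as $h\to0$.

*Step 3: their fluctuations.* Put $R^t(s)=N_s(X^{(t)})-\mathbb EN_s(X^{(t)})$. For fixed $k$, the variables $\zeta_J(X^{(t)})$ are absolute values of independent centred Gaussians. After centring, they are sub-Gaussian with variance parameter $C\delta_k^2$.

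Level $k$ of $R^t$ is piecewise linear in $s$. Each slope is a difference of two sums of $k^4$ consecutive centred variables, divided by $k^4\delta_k$. There are at most $T2^k$ such sums. By the sub-Gaussian maximal inequality, the largest absolute slope has expectation at most $C\sqrt{k/k^4}=Ck^{-3/2}$. Summing over $k$, we find $C_1\in(0,\infty)$ with
$$\mathbb E\operatorname{Lip}(R^t)\le C_1\qquad\text{for all }t\le T/2. \tag{8.2}$$

*Step 4: the payoff.* Put $\theta(h)=\frac14(\bar\sigma-\sigma_0)\nu(h)-4C_1$, so that $\theta(h)\to\infty$ as $h\to0$. Choose $T/2\ge h_0>h_1>\cdots$ so that each $h_j/h_{j+1}$ is an even integer and $\theta\ge2^j$ on $(0,h_j]$.

Start from Lebesgue measure on $[0,h_0]$. At stage $j\ge1$, cut each surviving interval into pieces of length $h_j$, delete every second piece, and double the density. The limit measure is nonzero and singular. An interval of length $h\in(h_{j+1},h_j]$ meets at most $3h/h_{j+1}$ pieces of stage $j+1$, so its mass is at most $6\cdot2^jh$.

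Let $\varphi$ be one sixth of the distribution function of this measure. Then $\varphi$ is continuous, nondecreasing, singular and nonconstant, and
$$\varphi(s+h)-\varphi(s)\le h\,\theta(h). \tag{8.3}$$
Define
$$\Phi(s)=2C_1s+\varphi(s),\qquad \xi(\omega)=\max_{0\le s\le h_0}\big(N_s(\omega)-\Phi(s)\big).$$
By Step 1, $\xi$ is convex, is Lipschitz in $L^p(0,T)$ for all $p>2$, and satisfies (2.3).

Fix $t\le h_0$. By (8.2), the event $E_t=\{\operatorname{Lip}(R^t)\le2C_1\}$ has probability at least $\frac12$. On $E_t$, the maximum defining $\xi(X^{(t)})$ is attained at $s=t$. Indeed, for $s>t$ the increase of $\Phi$ dominates that of $R^t$. For $s=t-h$, (8.1) and (8.3) bound the gain over $s=t$ by
$$-h\big(\theta(h)+4C_1\big)+2C_1h+2C_1h+h\theta(h)=0 .$$

*Step 5: singularity.* Let $W'$ be a Brownian motion independent of $W$. For any control $a$, both processes $\int a^{1/2}dW\pm\int(\bar\sigma^2-a)^{1/2}dW'$ are Brownian motions with variance rate $\bar\sigma^2$. By convexity of $\xi$, the constant control $\bar\sigma^2$ is therefore optimal from every $(t,\omega)$. Let $\mathbb P_0$ be the law of $\sigma_0W$. Then
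$$y(t):=\mathbb E_{\mathbb P_0}\big[\hat{\mathbb E}_t[\xi]\big]=\mathbb E\,\xi(X^{(t)}),\qquad \mathbb E_{\mathbb P_0}K_t=y(t)-y(0).$$

Let $t'<t\le h_0$ and put
$$X'=X^{(t)}+(\bar\sigma^2-\sigma_0^2)^{1/2}\int_0^\cdot\mathbf 1_{(t',t]}\,dW' .$$
This process has the law of $X^{(t')}$. By convexity, $\mathbb E[\xi(X')\,|\,W]\ge\xi(X^{(t)})$. We may therefore discard the complement of $E_t$ in the first inequality below. Also $N_t(X^{(t)})=N_t(X')$, because the two paths have the same increments after $t$. Step 4 gives
$$y(t')-y(t)\ge\mathbb E\big[\mathbf 1_{E_t}\big(\xi(X')-\xi(X^{(t)})\big)\big]\ge\tfrac12\big(\Phi(t)-\Phi(t')\big)-\mathbb E\big|N_{t'}(X')-N_t(X')\big| .$$

Both $N_{t'}(X')$ and $N_t(X')$ have mean zero. By (8.2) at time $t'$, the last expectation is at most $C_1(t-t')$. Therefore
$$y(t')-y(t)\ge\tfrac12\big(\varphi(t)-\varphi(t')\big).$$
So $-dy\ge\frac12d\varphi$ on $[0,h_0]$, and $y$ is not absolutely continuous. If $K$ were $\mathbb P_0$-almost surely absolutely continuous, then $y$ would be too, by Tonelli's theorem. ∎
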